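\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\U}{\mathcal U}
\newcommand{\Halt}{\mathcal H}
\newcommand{\hs}{\mathsf h}
\DeclareMathOperator{\lb}{lb}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Undecidability of the Frame Property for Affine Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problems of recognizing a wavelet frame and of comparing the ranges of the analysis operators of two wavelet frames. We show that both are algorithmically unsolvable. For every rational dilation that is not an integer, there are two functions $\psi_0,\psi_1$ on the line, whose Fourier transforms are compactly supported piecewise trigonometric polynomials, such that no algorithm decides for which rational $t$ the function $\psi_0+t\psi_1$ generates a frame. The parameters at which the frame property fails can be made to form a prescribed projection of a self-affine set. Our results extend to a fixed number of compactly supported step functions, and to the question of whether two frames can be multiplexed. For the dyadic dilation in the plane, both the frame property and the similarity of two frames are undecidable for generators with piecewise constant Fourier transforms.
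\end{abstract}
\maketitle

\section{Introduction}

Wavelet frames expand a signal stably in the dilates and translates of a few generators. They leave much more freedom than orthonormal wavelets, and their redundancy can be used to carry several signals in one sequence of coefficients. Two questions are therefore basic. Which generators give a frame? How are the coefficient spaces of two given frames situated relative to each other?

For $a>1$ and a finite family $\Psi=\{\psi^1,\dots,\psi^L\}$ in $L^2(\R^d)$, the \emph{affine system} $\U_a(\Psi)$ consists of the functions
\[ \psi^\ell_{j,k}(x)=a^{jd/2}\psi^\ell(a^jx-k),\qquad j\in\Z,\ k\in\Z^d,\ 1\le \ell\le L. \]
Its \emph{analysis operator} is $\Theta_\Psi f=(\langle f,\psi^\ell_{j,k}\rangle)$. The system is a \emph{frame} if there are constants $0<C_1\le C_2<\infty$ with
\[ C_1\|f\|^2\le\|\Theta_\Psi f\|^2\le C_2\|f\|^2\qquad (f\in L^2(\R^d)). \]
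Two frames with the same index set are \emph{similar} if an invertible operator carries one to the other, which happens exactly when their analysis operators have the same range. They are \emph{disjoint} if the direct sums of corresponding vectors form a frame for $L^2\oplus L^2$. Equivalently, the two ranges meet only in $0$ and make a positive angle, so that two signals can be recovered stably from the sum of their coefficient sequences. If the ranges are orthogonal, the frames are \emph{strongly disjoint}. We refer to \cite{HL} for these notions.

For the frame property there are classical necessary conditions and classical sufficient conditions \cite{CS,Dau}. There are also exact reformulations in terms of infinite dual Gramian matrices, due to Ron and Shen \cite{RS} for integer dilations and to Bownik and Lemvig \cite{BL} for rational ones. Casazza asked for a classification of all generators and parameters that give wavelet frames \cite[Problem 7.6]{Cas}. Bownik and Rzeszotnik \cite{BR} point out how hard the question can be for a single elementary function. As for ranges, Aldroubi, Larson, Tang and Weber \cite{ALTW} compared them completely for frames generated by an abelian group. For affine frames they found necessary conditions for inclusion and equality, and a sufficient condition for orthogonality, all read off from the supports of periodized Fourier transforms. Orthogonality was then characterized in \cite{Web}.

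Our aim is to show that no effective classification exists, either of affine frames or of their ranges. Such a statement has content only for generators given by finite algebraic data, since an arbitrary computable function can hide a nonrecursive set among its zeros. We use three classes.
\begin{itemize}
\item A \emph{trigonometric spline} is a compactly supported function on $\R$ with finitely many rational breakpoints, between which it is a finite sum $\sum c\,e^{2\pi i\beta\xi}$ with $\beta\in\Q$ and $c$ in a cyclotomic field.
\item A \emph{step function} is a $\Q(i)$-linear combination of indicators of bounded intervals with rational endpoints.
\item A \emph{parabolic step function} on $\R^2$ is a rational linear combination of indicators of sets $n+\{\xi\in[0,1)^2:\xi_2<R(\xi_1)\}$, where $n\in\Z^2$ and $R$ is a rational polynomial of degree at most two.
\end{itemize}

Let $\Omega$ be a finite alphabet, and let $\lambda_i,d_i:\Omega\to\Q$ for $i=1,2$, with $|\lambda_i|<1$. For an infinite word $\omega=\omega_0\omega_1\cdots$ over $\Omega$ put
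\begin{equation}\label{E:kappa}
\kappa(\omega)=\sum_{i=1}^2\sum_{n\ge0}\lambda_i(\omega_0)\cdots\lambda_i(\omega_{n-1})\,d_i(\omega_n).
\end{equation}
We call the compact set $K$ of all values of $\kappa$ a \emph{shadow}. It is the image under $(x_1,x_2)\mapsto x_1+x_2$ of the attractor of the maps $x\mapsto(\lambda_i(\sigma)x_i+d_i(\sigma))_{i=1,2}$, $\sigma\in\Omega$. In section 3 we prove the following two results.

\begin{theorem}\label{T:one}
Let $a>1$ be rational and not an integer, let $r\ge0$ be an integer, and let $K$ be a shadow. There are real valued functions $\psi_0,\psi_1,\gamma\in L^2(\R)$, whose Fourier transforms are $C^r$ trigonometric splines vanishing near $0$, such that the following hold for $\psi_t=\psi_0+t\psi_1$, $t\in\R$:
\begin{enumerate}
\item $\U_a(\psi_t)$ is a frame if and only if $t\notin K$, and for $t$ in a bounded set its optimal lower frame bound is comparable to $\dist(t,K)^2$;
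\item $\U_a(\gamma)$ and $\U_a(\gamma+\psi_t)$ are always frames, and they are disjoint if and only if $t\notin K$.
\end{enumerate}
Moreover, $K$ can be chosen so that no algorithm decides, given $t\in\Q$, whether $t\in K$.
\end{theorem}

\begin{theorem}\label{T:step}
Let $a$ and $K$ be as in theorem \ref{T:one}. There are step functions $\psi_0^\ell,\psi_1^\ell$, $1\le\ell\le L$, such that the family $\Psi_t=\{\psi_0^\ell+t\psi_1^\ell\}$ has these properties:
\begin{enumerate}
\item if $t\notin K$, then $\U_a(\Psi_t)$ is a Riesz basis for $L^2(\R)$;
\item if $t\in K$, then $\U_a(\Psi_t)$ is not a frame.
\end{enumerate}
Hence the frame property is undecidable for $L$ step functions.
\end{theorem}

In section 4 a different mechanism gives undecidability for the dyadic dilation, and reaches the similarity problem as well.

\begin{theorem}\label{T:plane}
Consider finite families in $L^2(\R^2)$ whose Fourier transforms are parabolic step functions vanishing near $0$. There is no algorithm for either of the following problems:
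\begin{enumerate}
\item given such a family $\Psi$, decide whether $\U_2(\Psi)$ is a frame;
\item given two such families $\Psi,\Phi$ of the same size, both known to generate frames, decide whether $\Theta_\Psi$ and $\Theta_\Phi$ have the same range.
\end{enumerate}
Item 2 remains undecidable if equality of the ranges is replaced by inclusion.
\end{theorem}

We know of no earlier undecidability result for wavelet frames, but several ingredients are borrowed. Encoding word problems in attractors of affine maps is due to Dube \cite{Dub} (see also \cite{JK}), and proposition \ref{P:shadow} is a variant of his construction. Lemma \ref{L:words} is the parity lemma of Terras \cite{Ter} from the $3x+1$ problem. Computations have been built into operators before, for instance by Grabowski \cite{Gra} in group rings and by Cubitt, P\'erez-Garc\'ia and Wolf \cite{CPW} in spin systems. The reduction to a single generator rests on the orthogonality criterion of \cite{ALTW}. Our methods do not cover integer or irrational dilations on the line.

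We close with some conventions. For a bounded operator $T$ we put $\lb(T)=\inf_{\|x\|=1}\|Tx\|$. The sign $\asymp$ means that two quantities are bounded by constant multiples of each other, with constants depending only on the fixed data and on a bound for $|t|$. The Fourier transform is $\hat f(\xi)=\int e^{-2\pi i\langle\xi,x\rangle}f(x)\,dx$. For fixed $j$, the numbers $\langle f,\psi_{j,k}\rangle$ are the Fourier coefficients of the periodic function
\[ [f,\psi]_j(\xi)=a^{jd/2}\sum_{n\in\Z^d}\hat f(a^j(\xi+n))\overline{\hat\psi(\xi+n)}, \]
and so
\begin{equation}\label{E:bracket}
\|\Theta_\psi f\|^2=\sum_{j\in\Z}\int_{[0,1)^d}|[f,\psi]_j(\xi)|^2\,d\xi .
\end{equation}
In particular $\Theta_\psi$ is bounded when $\hat\psi$ is bounded, compactly supported, and zero near $0$.

\section{Attractors and Shift Operators}

We first put the halting problem in a convenient form. The following is standard.

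\begin{lemma}\label{L:machine}
There are a finite alphabet $\Sigma$, distinct symbols $\square,\hs\in\Sigma$, and a map $\tau:\Sigma^2\to\Sigma$ with $\tau(\square,\square)=\square$ and the following property. For a nonempty word $z=z_1\cdots z_n$ let
\[ z'=\tau(\square,z_1)\tau(z_1,z_2)\cdots\tau(z_{n-1},z_n)\tau(z_n,\square), \]
and let $\Halt$ be the set of $z$ such that $\hs$ occurs in one of $z,z',z'',\dots$. Then the halting problem reduces to membership in $\Halt$.
\end{lemma}
\begin{proof}
Record the state of a universal Turing machine in the scanned cell. One step of the machine is then given by a local rule $\tau_0:\Sigma_0^3\to\Sigma_0$ with $\tau_0(\square,\square,\square)=\square$, and we may arrange that a symbol $\hs$ appears exactly when the machine stops. Let $\Sigma=\Sigma_0\cup\Sigma_0^2$, with $(\square,\square)$ identified with $\square$. For $x,y,y'\in\Sigma_0$ put $\tau(x,y)=(x,y)$ and $\tau((x,y),(y,y'))=\tau_0(x,y,y')$, and define $\tau$ arbitrarily elsewhere. If $z$ is a configuration, then $z''$ is the next configuration.
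\end{proof}

\begin{proposition}\label{P:shadow}
There are a shadow $K$ and a computable map $z\mapsto t(z)\in\Q$ such that $t(z)\notin K$ if and only if $z\in\Halt$.
\end{proposition}
\begin{proof}
Adjoin a symbol $\#$ and identify $\Sigma\cup\{\#\}$ with $\{1,\dots,m\}$. Put $B=2m$ and $\val(w_1w_2\cdots)=\sum_k w_kB^{-k}$. For $x,y\in\Sigma$ define
\begin{gather*}
g(xy)=\tau(x,y)\tau(x,y),\qquad g(\#y)=\tau(\square,y)\tau(\square,y),\\
g(x\#)=\tau(x,\square)\tau(x,\square)\#\#.
\end{gather*}
We apply $g$ to an infinite word by cutting it into consecutive pairs. Let $c(z)=z_1z_1z_2z_2\cdots z_nz_n\#\#$. For any nonempty words $z^1,z^2,\dots$ over $\Sigma$,
\begin{equation}\label{E:queue}
g\big(\#\,c(z^1)\,c(z^2)\cdots\big)=c((z^1)')\,c((z^2)')\cdots .
\end{equation}

Let $\Omega$ be the set of pairs, other than $\#\#$, that do not contain $\hs$. Put $u=\#\,c(\square)$, a word of length $5$. For $\sigma\in\Omega$ take
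\[ \lambda_1(\sigma)=B^{-2},\quad d_1(\sigma)=\val(\sigma),\quad \lambda_2(\sigma)=B^{-|g(\sigma)|},\quad d_2(\sigma)=-B^{-5}\val(g(\sigma)). \]
Reading a sequence $\omega$ of pairs as an infinite word, we get
\[ \kappa(\omega)=\val(\omega)-\val(u\,g(\omega))+\val(u). \]

Given $z$ of length $n$, let
\[ w=\#\,c(\square)\,c(\square^2)\cdots c(\square^{n-1})\,c(z)\,c(z')\,c(z'')\cdots . \]
By \eqref{E:queue}, $u\,g(w)$ is the same word with $c(z)$ replaced by $c(\square^n)$. Hence the differences $e_k=w_k-(u\,g(w))_k$ are computable and vanish beyond a known index. Put $t(z)=\val(u)+\sum_k e_kB^{-k}$.

If $z\notin\Halt$, then $w$ is a sequence of pairs from $\Omega$ and $\kappa(w)=t(z)$. Conversely, suppose $\kappa(\omega)=t(z)$, and let $\omega^k$ denote the $k$th symbol of $\omega$. The integers $\omega^k-(u\,g(\omega))_k-e_k$ have modulus at most $2m-2<B-1$, and their sum against $B^{-k}$ is zero. So they all vanish. Since $|u|=5$ and $|g(\sigma)|\ge2$, the symbol $(u\,g(\omega))_k$ depends only on $\omega^1,\dots,\omega^{k-1}$. By induction $\omega=w$. Thus $\hs$ does not occur in $w$, and $z\notin\Halt$.
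\end{proof}

We now fix a shadow $K$ and a dilation $a=p/q$, with $p>q\ge2$ coprime. Choose an even $\nu>0$ with $q^\nu\ge|\Omega|$, and put $P=p^\nu$, $Q=q^\nu$. Repeating letters does not change $K$, so we may assume that $\Omega=\{0,\dots,Q-1\}$. Define an injection $V:\Z\to\Z$ by
\[ V(Qn+\varepsilon)=Pn+\varepsilon\qquad(n\in\Z,\ \varepsilon\in\Omega). \]
Let $Z_0=\Z\setminus V(\Z)$, the set of integers with residue modulo $P$ in $\{Q,\dots,P-1\}$. The \emph{itinerary} of $k$ is the word $\omega(k)=(V^nk \bmod Q)_{n\ge0}$.

\begin{lemma}\label{L:words}
Every finite word over $\Omega$ begins the itinerary of some $k\in Z_0$.
\end{lemma}
\begin{proof}
Since $P$ and $Q$ are coprime, $k\equiv k'\pmod{Q^n}$ if and only if $k\equiv k'\pmod Q$ and $Vk\equiv Vk'\pmod{Q^{n-1}}$. By induction, the first $n$ letters of the itinerary define a bijection from $\Z/Q^n\Z$ onto $\Omega^n$. Each class modulo $Q^n$ contains an integer congruent to $-1$ modulo $P$.
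\end{proof}

On $H=l^2(\Z\times\Z)$ define the isometry $We_{j,k}=e_{j+\nu,Vk}$. Then $\Pi=I-WW^*$ projects onto the span of the $e_{j,k}$ with $k\in Z_0$. Let $\Lambda_i$ and $\Delta_i$ multiply $e_{j,k}$ by $\lambda_i(k\bmod Q)$ and $d_i(k\bmod Q)$, respectively. Fix a rational $\rho$ with $\max|\lambda_i|<\rho<1$, and define an operator on $H^3$ by
\[ T_t=\begin{pmatrix}
I-\rho W^*+(t-1)\Pi&-\Delta_1&-\Delta_2\\
-\Pi&I-\rho^{-1}W\Lambda_1&0\\
-\Pi&0&I-\rho^{-1}W\Lambda_2
\end{pmatrix}. \]

\begin{proposition}\label{P:T}
We have $\lb(T_t)\asymp\lb(T_t^*)\asymp\dist(t,K)$. In particular, $T_t$ is invertible for $t\notin K$, and is neither bounded below nor onto for $t\in K$.
\end{proposition}
\begin{proof}
The operators $G=(I-\rho W^*)^{-1}$ and $G_i=(I-\rho^{-1}W\Lambda_i)^{-1}$ are given by Neumann series. Invertible row and column operations that do not involve $t$ reduce $T_t$ to $R_t\oplus I\oplus I$, where
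\[ R_t=I-\rho W^*+(t-1)\Pi-(\Delta_1G_1+\Delta_2G_2)\Pi . \]
Put $X=G(\Delta_1G_1+\Delta_2G_2)$. Since $W^*\Pi=0$, we have $G\Pi=\Pi$, and so $GR_t=I+(t-1)\Pi-X\Pi$.

Let $k\in Z_0$ and $\omega=\omega(k)$. Then
\[ Xe_{j,k}=\sum_{i=1}^2\sum_{m,n\ge0}\rho^{m-n}\lambda_i(\omega_0)\cdots\lambda_i(\omega_{n-1})d_i(\omega_n)\,W^{*m}W^ne_{j,k}. \]
Now $\Pi W^{*m}W^n\Pi$ equals $\Pi$ if $m=n$ and $0$ otherwise. Therefore $\Pi Xe_{j,k}=\kappa(\omega(k))e_{j,k}$. It follows that
\[ GR_t=D_t\big(I-(I-\Pi)X\Pi\big), \]
where $D_t$ multiplies $e_{j,k}$ by $t-\kappa(\omega(k))$ if $k\in Z_0$, and by $1$ otherwise. The last factor is invertible, because $(I-\Pi)X\Pi$ has square zero. By lemma \ref{L:words} and the continuity of $\kappa$, the numbers $\kappa(\omega(k))$, $k\in Z_0$, are dense in $K$. Hence $\lb(D_t)=\lb(D_t^*)=\min(1,\dist(t,K))$.
\end{proof}

We record the form of $T_t$ for later use. Call an operator $E$ on $H$ \emph{elementary} if, for some fixed integers $\varepsilon,\varepsilon'$, it acts by
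\begin{equation}\label{E:elem}
Ee_{j,Q'n+\varepsilon}=e_{j+\mu,P'n+\varepsilon'}\qquad(j,n\in\Z)
\end{equation}
and annihilates the other basis vectors, where $(\mu,Q',P')$ is one of $(\nu,Q,P)$, $(-\nu,P,Q)$, $(0,P,P)$, $(0,Q,Q)$. In each case $P'/Q'=a^\mu$. Every entry of $T_t-I$ is a finite linear combination of elementary operators, with coefficients in $\Q+\Q t$. Since $\nu$ is even, $a^{\mu/2}$ is rational.

\section{Affine Frames with Rational Dilation}

We shall realize $T_t$ inside the analysis operator of a single function. Two consequences of \eqref{E:bracket} will be used. First, if the supports of $\hat\psi$ and $\hat\phi$ are disjoint modulo $\Z$, up to null sets, then $\Theta_\psi$ and $\Theta_\phi$ have orthogonal ranges. This is the criterion of \cite[Theorem 2]{ALTW}, and it gives
\begin{equation}\label{E:add}
\|\Theta_{\psi+\phi}f\|^2=\|\Theta_\psi f\|^2+\|\Theta_\phi f\|^2 .
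\end{equation}
Second, if $\hat\psi$ is supported in an interval of length one, then
\begin{equation}\label{E:calderon}
\|\Theta_\psi f\|^2=\int|\hat f(\xi)|^2\sum_{j\in\Z}|\hat\psi(a^j\xi)|^2\,d\xi .
\end{equation}

Let $b(\xi)$ be $0$ for $\xi\le0$, be $1$ for $\xi\ge1$, and be the multiple of $\int_0^\xi\sin^{2r+1}(\pi y)\,dy$ on $[0,1]$ that makes $b$ continuous. Then $b$ is $C^r$, and on $[0,1]$ it is a rational polynomial in $\cos\pi\xi$. Put
\[ \theta(\xi)=b(\xi+1)-b(\xi),\qquad \chi_n(\xi)=b(\xi+n+1)-b(\xi-n). \]
Then $\theta$ is supported in $[-1,1]$ and its integer translates sum to $1$. Also $0\le\chi_n\le1$, with $\chi_n=1$ on $[-n,n]$ and $\chi_n=0$ outside $[-n-1,n+1]$. The $C^r$ trigonometric splines include these functions, and are closed under sums, products, conjugation and invertible rational affine substitutions.

Our first step moves $T_t$ to the space $H_1=l^2(\Z,L^2(\R))$, whose elements we write as $F=(F_j(\xi))$.

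\begin{lemma}\label{L:line}
There are an integer $N$ and, for $4\le w\le N$, indices $u(w),v(w)\in\{1,2,3\}$, numbers $\mu_w\in\{0,\pm\nu\}$ and $c_w\in(PQ)^{-1}\Z$, and functions $m_w=m_w^0+tm_w^1$, such that the following hold:
\begin{enumerate}
\item $m_w^0$ and $m_w^1$ are $C^r$ trigonometric splines, which vanish unless $|\xi|\le2$ and $|a^{\mu_w}\xi+c_w|\le1$;
\item the operator $M_t$ on $H_1^N$ given by
\begin{align*}
(M_tF)^u_j(\xi)&=F^u_j(\xi)+\chi_2(\xi)\sum_{w:\,u(w)=u}F^w_j(\xi)&&(u\le3),\\
(M_tF)^w_j(\xi)&=F^w_j(\xi)-m_w(\xi)F^{v(w)}_{j-\mu_w}(a^{\mu_w}\xi+c_w)&&(w\ge4)
\end{align*}
satisfies $\lb(M_t)\asymp\dist(t,K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Identify $x\in H$ with the sequence of periodic functions $x_j(\xi)=\sum_kx_{j,k}e^{-2\pi ik\xi}$. The operator \eqref{E:elem} becomes
\[ (Ex)_j(\xi)=\frac1{Q'}\sum_{s=0}^{Q'-1}e^{2\pi i\varepsilon(a^\mu\xi+s/Q')-2\pi i\varepsilon'\xi}\;x_{j-\mu}(a^\mu\xi+s/Q'). \]
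Define bounded operators $J:H\to H_1$ and $J':H_1\to H$ by
\[ (Jx)_j=\chi_1x_j,\qquad (J'F)_j(\xi)=\sum_{n\in\Z}\theta(\xi+n)F_j(\xi+n). \]
Then $J'J=I$. Let $J$ and $J'$ act coordinatewise, and put $\tilde T_t=I+J(T_t-I)J'$. The space $H_1^3$ is the topological direct sum of $JH^3$ and $\ker J'$. We have $\tilde T_tJ=JT_t$, and $\tilde T_t=I$ on $\ker J'$. By proposition \ref{P:T}, $\lb(\tilde T_t)\asymp\dist(t,K)$.

By the formula for $E$, the function $(JEJ'F)_j(\xi)$ is a finite sum of terms
\[ \chi_1(\xi)\,\theta(a^\mu\xi+c)\,e(\xi)\,F_{j-\mu}(a^\mu\xi+c). \]
Here $c\in(PQ)^{-1}\Z$, and $e$ is an exponential with rational frequency and cyclotomic coefficient. Number all the terms that occur in $\tilde T_t-I$ by $w=4,\dots,N$. This gives
\[ (\tilde T_tF)^u_j(\xi)=F^u_j(\xi)+\sum_{w:\,u(w)=u}m_w(\xi)F^{v(w)}_{j-\mu_w}(a^{\mu_w}\xi+c_w), \]
with $m_w$ as in item 1. Write $M_t$ in blocks on $H_1^3\oplus H_1^{N-3}$, with off-diagonal blocks $A$ and $-C_t$. Since $\chi_2m_w=m_w$, we have $I+AC_t=\tilde T_t$. Hence
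\[ M_t=\begin{pmatrix}I&A\\-C_t&I\end{pmatrix}
=\begin{pmatrix}I&A\\0&I\end{pmatrix}\begin{pmatrix}\tilde T_t&0\\0&I\end{pmatrix}\begin{pmatrix}I&0\\-C_t&I\end{pmatrix}, \]
and item 2 follows.
\end{proof}

Next we assign a narrow frequency band to each coordinate of $H_1^N$. The bands that occur in one row of $M_t$ must be congruent modulo $\Z$ at some scale, while different rows must use different residues. Here we use again that $a$ is not an integer.

\begin{lemma}\label{L:place}
There are positive rationals $\delta,x_1,\dots,x_N$ and integers $i_1,\dots,i_N\ge0$, with $i_1=i_2=i_3=0$, such that the intervals $I_v=x_v+\delta[-5,5]$ and the points $y_w=a^{-\mu_w}(x_{v(w)}+\delta c_w)$ satisfy:
\begin{enumerate}
\item the intervals $a^jI_v$, $j\in\Z$, $1\le v\le N$, are disjoint subsets of $(0,\infty)$;
\item $x_w-x_{u(w)}\in\Z$ and $a^{i_w}(x_w-y_w)\in\Z$ for $w\ge4$;
\item modulo $\Z$, the intervals $a^{i_v}I_v$, $1\le v\le N$, are disjoint subsets of $(0,\frac12)$.
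\end{enumerate}
\end{lemma}
\begin{proof}
Let $G\ge\nu$ be a large integer. Put
\[ \epsilon=PQp^{-G},\qquad\delta=PQ\epsilon,\qquad i_w=G+w+\mu_w\quad(w\ge4). \]
Then $a^G\delta=(PQ)^2q^{-G}\to0$ as $G\to\infty$. Put $z_0=a^{-N}/4$, $z_u=(u+5)/20$ for $u=1,2,3$, and $z_w=a^wz_0$ for $4\le w\le N$. The points $z_1,\dots,z_N$ are distinct and lie in $(0,\frac12)$.

For $u\le3$ let $x_u=\epsilon n_u$, where the integer $n_u$ satisfies
\[ n_u\equiv\lfloor z_up^G/(PQ)\rfloor\pmod{p^G},\qquad n_u\equiv\lfloor z_0q^G/(PQ)\rfloor\pmod{q^{G+N}}. \]
Then $x_u\equiv z_u+o(1)$ modulo $1$, and $a^Gx_u\equiv z_0+o(1)$ modulo $q^N$. The errors are uniform over all choices of $n_u$. Since $a^wq^N\in\Z$ for $w\le N$, it follows that
\[ a^{i_w}y_w=a^{G+w}(x_{v(w)}+\delta c_w)\equiv z_w+o(1)\pmod 1 . \]

We have $x_{u(w)}\in\epsilon\Z$ and $y_w\in a^{-\mu_w}\epsilon\Z$. Because $|\mu_w|\le\nu$, both groups lie in $p^{-i_w}\Z$. But $p^{-i_w}\Z=\Z+a^{-i_w}\Z$. So there is an $x_w$ satisfying item 2, and it may be changed by any multiple of $q^{i_w}$. Then $a^{i_v}x_v\equiv z_v+o(1)$ modulo $1$ for every $v$, and the length of $a^{i_v}I_v$ tends to $0$. Thus item 3 holds for large $G$, whatever choices are made.

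Fix such a $G$. Each of $x_1,x_2,x_3$, and then each $x_w$, may be chosen freely in an arithmetic progression whose step does not depend on the earlier choices. For $R$ large we can therefore place the $I_v$ disjointly in $[R,aR)$. This gives item 1.
\end{proof}

\begin{proof}[\bf{PROOF of Theorem 1.}]
Define $\gamma_1,\dots,\gamma_N$ by
\begin{align*}
\overline{\hat\gamma_u(\zeta)}&=\chi_4\Big(\frac{\zeta-x_u}\delta\Big)+\sum_{w:\,u(w)=u}\chi_2\Big(\frac{\zeta-x_w}\delta\Big)&&(u\le3),\\
\overline{\hat\gamma_w(a^{i_w}\zeta)}&=\chi_4\Big(\frac{\zeta-x_w}\delta\Big)-a^{-\mu_w/2}m_w\Big(\frac{\zeta-y_w}\delta\Big)&&(w\ge4).
\end{align*}
By lemma \ref{L:place}, each term of $\hat\gamma_v$ is supported in an integer translate of $a^{i_v}I_v$. It is also supported in $\mathcal B=\bigcup_{j,v'}a^jI_{v'}\subset(0,\infty)$; for the term containing $m_w$ this follows from item 1 of lemma \ref{L:line}.

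Given $f\in L^2(\R)$, define $F\in H_1^N$ by
\[ F^v_j(\xi)=(\delta a^j)^{1/2}\hat f(a^j(x_v+\delta\xi))\quad\text{for }|\xi|\le5, \]
and $F^v_j(\xi)=0$ otherwise. Then $\|F\|^2=\int_{\mathcal B}|\hat f|^2$, and every $F$ supported in $|\xi|\le5$ arises in this way. Where $m_w(\xi)\ne0$ we have
\[ F^{v(w)}_{j-\mu_w}(a^{\mu_w}\xi+c_w)=(\delta a^j)^{1/2}a^{-\mu_w/2}\hat f(a^j(y_w+\delta\xi)). \]
Together with item 2 of lemma \ref{L:place}, this shows that for $|\xi|\le5$ and every $v$,
\[ [f,\gamma_v]_{j-i_v}\big(a^{i_v}(x_v+\delta\xi)\big)=(a^{i_v}\delta)^{-1/2}\chi_4(\xi)(M_tF)^v_j(\xi). \]
The bracket vanishes off $a^{i_v}I_v+\Z$. So by \eqref{E:bracket},
\begin{equation}\label{E:core}
\sum_{v=1}^N\|\Theta_{\gamma_v}f\|^2=\|\chi_4M_tF\|^2 .
\end{equation}

We now cover the remaining positive frequencies. Choose a rational $\eta>0$ so small that $(0,a^3\eta]$ lies in $(0,\frac12)$ and misses every $a^{i_v}I_v+\Z$. Let $0\le\beta\le1$ be a $C^r$ trigonometric spline that equals $1$ on $[a\eta,a^2\eta]$ and vanishes outside $[\eta,a^3\eta]$. Then $1\le\sum_j\beta(a^j\zeta)^2\le3$ for $\zeta>0$. Put
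\[ \hat\gamma_0(\zeta)=\beta(\zeta)\Big(1-\sum_{j\in\Z}\sum_{v=1}^N\chi_3\Big(\frac{a^{-j}\zeta-x_v}\delta\Big)\Big). \]
The second factor is invariant under dilation by $a$, so \eqref{E:calderon} gives
\begin{equation}\label{E:fill}
\|\Theta_{\gamma_0}f\|^2\asymp\|(1-\chi_3)F\|^2+\int_{(0,\infty)\setminus\mathcal B}|\hat f|^2 .
\end{equation}

The operator $M_t-I$ neither uses nor produces values outside $|\xi|\le3$. Hence $(1-\chi_3)F=(1-\chi_3)M_tF$. Moreover $1\le\chi_4^2+(1-\chi_3)^2\le2$. Let $\psi^+=\gamma_0+\gamma_1+\dots+\gamma_N$. The supports of the $\hat\gamma_v$ are disjoint modulo $\Z$, so \eqref{E:add}, \eqref{E:core} and \eqref{E:fill} yield
\[ \|\Theta_{\psi^+}f\|^2\asymp\|M_tF\|^2+\int_{(0,\infty)\setminus\mathcal B}|\hat f|^2 . \]
Since $M_t$ is the direct sum of its restriction to $|\xi|\le5$ and an identity operator, lemma \ref{L:line} applies to that restriction. Thus, on the functions with $\hat f$ supported in $(0,\infty)$, the lower bound of $\Theta_{\psi^+}$ is comparable to $\dist(t,K)$.

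Finally let $\psi_t=\psi^++\overline{\psi^+}$. This function is real valued, it has the form $\psi_0+t\psi_1$, and $\hat\psi_0,\hat\psi_1$ are $C^r$ trigonometric splines vanishing near $0$. The Fourier transforms of $\psi^+$ and $\overline{\psi^+}$ are supported in $(0,\frac12)+\Z$ and $(-\frac12,0)+\Z$, respectively. So
\[ \|\Theta_{\psi_t}f\|^2=\|\Theta_{\psi^+}f\|^2+\|\Theta_{\psi^+}\bar f\|^2 . \]
The first term depends only on the positive frequencies of $f$, and the second only on the negative ones. Therefore $\lb(\Theta_{\psi_t})\asymp\dist(t,K)$, which is item 1.

For item 2 put $\hat\gamma(\zeta)=\beta(a^3|\zeta|)$. By \eqref{E:calderon}, $\U_a(\gamma)$ is a frame. Since $\hat\gamma$ is supported in $[-\eta,\eta]$, and $\hat\psi_t$ vanishes on $(-\eta,\eta)+\Z$, the operators $\Theta_\gamma$ and $\Theta_{\psi_t}$ have orthogonal ranges. Hence $\U_a(\gamma+\psi_t)$ is a frame, and
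\[ \|\Theta_\gamma g+\Theta_{\gamma+\psi_t}f\|^2=\|\Theta_\gamma(g+f)\|^2+\|\Theta_{\psi_t}f\|^2 . \]
This is bounded below by a positive multiple of $\|f\|^2+\|g\|^2$ exactly when $\Theta_{\psi_t}$ is bounded below. The last assertion of the theorem follows from lemma \ref{L:machine} and proposition \ref{P:shadow}.
\end{proof}

We remark that if $b$ and $\beta$ are replaced by $C^\infty$ functions, the same proof produces $\psi_0,\psi_1,\gamma$ in the Schwartz class.

\subsection{Step Functions}

We use a theorem of Auscher \cite{Aus}: for $a=p/q$ there are $p-q$ Schwartz functions $\phi^s$ such that the functions $a^{j/2}\phi^s(a^jx-qk)$, $j,k\in\Z$, form an orthonormal basis of $L^2(\R)$. After a change of scale we may take the translations to be $k$ instead of $qk$.

\begin{lemma}\label{L:riesz}
There are step functions $\eta^1,\dots,\eta^{p-q}$ whose affine system with dilation $a$ is a Riesz basis for $L^2(\R)$.
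\end{lemma}
\begin{proof}
Let $\phi$ be one of the $\phi^s$. Then $\int\phi=0$, since $\sum_j|\hat\phi(a^j\xi)|^2$ is essentially bounded. Given $0<\epsilon<1$, sample $\phi$ on a fine grid in a long interval, round the values, and correct the integral on $[0,1)$. We obtain a step function $\eta$ such that $e=\phi-\eta$ has integral zero, satisfies $\int(1+|x|)|e(x)|\,dx\le\epsilon$, and has total variation at most a constant $C$ independent of $\epsilon$. Therefore
\[ |\hat e(\xi)|\le\min(2\pi\epsilon|\xi|,\ \epsilon,\ C/|\xi|). \]
Put $\varpi(\xi)=\min(|\xi|^{1/2},|\xi|^{-1/2})$. For $|\xi|\le1$ we have $|\hat e(\xi)|^2/\varpi(\xi)\le4\pi^2\epsilon^2$, and for $|\xi|>1$ this quotient is at most $\epsilon^{1/4}C^{7/4}|\xi|^{-5/4}$. So its periodization is at most $C'\epsilon^{1/4}$. By \eqref{E:bracket} and the Cauchy--Schwarz inequality,
\[ \|\Theta_ef\|^2\le C'\epsilon^{1/4}\int|\hat f(\xi)|^2\sum_j\varpi(a^{-j}\xi)\,d\xi\le C''\epsilon^{1/4}\|f\|^2 . \]
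For small $\epsilon$, the analysis operator of the $\eta^s$ is thus at distance less than $1$ from a unitary operator.
\end{proof}

\begin{proof}[\bf{PROOF of Theorem 2.}]
Let $\{e^s_{j,k}\}$ be the standard basis of $l^2(\{1,\dots,p-q\}\times\Z\times\Z)$. By lemma \ref{L:riesz}, the map $Se^s_{j,k}=\eta^s_{j,k}$ extends to an invertible operator onto $L^2(\R)$. Identify $H^3$ with the closed span of the $e^1_{j,k}$, by sending $e_{j,k}$ in coordinate $c\in\{0,1,2\}$ to $e^1_{j,3k+c}$. Extend $T_t$ by the identity on the complement, and consider the system $\{ST_te^s_{j,k}\}$. Its synthesis operator is $ST_t$. By proposition \ref{P:T}, it is a Riesz basis if $t\notin K$ and is not a frame if $t\in K$.

It remains to see that this system is affine. Put $M=3PQ$. An elementary operator between coordinates $c$ and $c'$ sends $e^1_{j,3(Q'n+\varepsilon)+c}$ to $e^1_{j+\mu,3(P'n+\varepsilon')+c'}$. Since $Q'$ divides $PQ$, adding $Mm$ to the source position preserves the domain of this rule, and adds $a^\mu Mm$ to the target position. Also
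\[ \eta^1_{j+\mu,\,k+a^\mu Mm}(x)=a^{j/2}\eta^1_{\mu,k}(a^jx-Mm). \]
Therefore, with $\psi_t^{s,k}=ST_te^s_{0,k}$ for $0\le k<M$,
\[ (ST_te^s_{j,k+Mm})(x)=a^{j/2}\psi_t^{s,k}(a^jx-Mm)\qquad(j,m\in\Z). \]
Each $\psi_t^{s,k}$ is a finite combination of functions $\eta^s(a^\mu x-n)$ with coefficients in $\Q+\Q t$. The $L=M(p-q)$ functions $\psi_t^{s,k}(Mx)$ form the required family.
\end{proof}

\subsection{Examples}\

\smallskip
\noindent{\bf Example 1.}
Take $\Omega=\{0,1\}$, $\lambda_1=\lambda_2=\frac13$, $d_1(\sigma)=\frac23\sigma$ and $d_2=0$. Theorem \ref{T:one} gives a line $\psi_0+t\psi_1$ of bandlimited functions that fail to generate a frame with dilation $\frac32$ exactly when $t$ lies in the middle third Cantor set.

\smallskip
\noindent{\bf Example 2.}
Take the shadow of proposition \ref{P:shadow}. The number $\dist(t,K)$ can be computed to any accuracy from \eqref{E:kappa}. Consequently no positive computable function of $t\in\Q$ is a lower frame bound for all those $\U_a(\psi_t)$ that are frames; such a function would decide whether $t(z)\in K$. If $z$ encodes a machine that searches for a contradiction in ZFC, then $\psi_{t(z)}$ is an elementary function that fails to generate a frame if and only if ZFC is consistent.

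\section{Dyadic Frames in the Plane}

We now take $d=2$ and $a=2$. The idea is that a parabola lets a finite automaton compare a string of digits with a shifted copy of itself.

Identify $\Sigma\cup\{\#\}$ with $\{3,\dots,m\}$, whose elements we call \emph{symbols}, and fix $B=2^\nu\ge16m$. A \emph{letter} is a pair of digits in $\{0,\dots,B-1\}$. Let $\sigma_-=(2,0)$ and $\sigma_+=(2,B-1)$, and let $\Gamma$ be the set of all other letters. For a word $w=(\alpha_1,\beta_1)\cdots(\alpha_n,\beta_n)$ and $\xi\in[0,1)^2$ put
\[ \varphi_w(\xi)=\sum_{k=1}^n(\alpha_k,\beta_k)B^{-k}+B^{-n}\xi . \]
Let $\chi$ be the indicator of $\{\xi_2<\xi_1^2\}$, and set
\[ Z_w=\chi\circ\varphi_{w\sigma_-}-\chi\circ\varphi_{w\sigma_+}. \]
The points $\varphi_{w\sigma_-}(\xi)$ and $\varphi_{w\sigma_+}(\xi)$ have the same first coordinate, and the former is the lower one. So $Z_w$ takes only the values $0$ and $1$.

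\begin{lemma}\label{L:lang}
From a nonempty word $z$ over $\Sigma$ one can compute a deterministic finite automaton over $\Gamma$ whose language $\mathcal L$ satisfies:
\begin{enumerate}
\item if $z\notin\Halt$, then $Z_w\equiv0$ for every $w\in\mathcal L$;
\item if $z\in\Halt$, then $Z_w\equiv1$ for some $w\in\mathcal L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Extend $\tau$ by $\tau(y,\#)=\#$ for every symbol $y$, and $\tau(\#,y)=\tau(\square,y)$ for $y\in\Sigma$. For $i>|z|$ define a sequence of symbols by
\begin{equation}\label{E:helix}
s_0s_1\cdots s_i=\#z\square\cdots\square\#,\qquad s_k=\tau(s_{k-i-1},s_{k-i})\quad(k>i).
\end{equation}
By induction, the successive blocks of length $i-1$ between the symbols $\#$ are the initial segments of $z,z',z'',\dots$, padded with $\square$. So $z\in\Halt$ if and only if $\hs$ occurs in this sequence for some $i$.

Let $\mathcal L$ consist of the words with the following properties, where strings of zeros may be empty:
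\begin{enumerate}
\item[(a)] $\alpha_1\cdots\alpha_n$ consists of zeros, a $1$ (in position $i$), zeros, a second $1$ (in position $b$), and then symbols, one of which is $\hs$;
\item[(b)] $\beta_1\cdots\beta_n$ consists of zeros, a $1$, zeros, a $2$ (in position $b'$), and then doubles of symbols;
\item[(c)] $b<b'<n$, the word $\alpha_{b+1}\cdots\alpha_{b'+1}$ has the form $\#z\square\cdots\square\#$, and $\alpha_k=\tau(\beta_{k-1}/2,\beta_k/2)$ for $b'+2\le k\le n$.
\end{enumerate}
These conditions can be checked in one pass with finite memory, so $\mathcal L$ is recognized by an automaton computable from $z$.

Let $w\in\mathcal L$ and $\xi\in[0,1)^2$. Write $x=\sum_k\alpha_kB^{-k}=B^{-i}+v$, where $v=B^{-b}(1+s)$ and $0\le s\le m/(B-1)<\frac1{15}$. The common first coordinate $x'$ of $\varphi_{w\sigma_\pm}(\xi)$ satisfies $0\le x'-x<3B^{-n-1}$ and $x'<2/B$. Hence
\begin{equation}\label{E:square}
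x'^2=\sum_k\mu_kB^{-k}+v^2+e,\qquad0\le e<B^{-n-1},
\end{equation}
where $\mu_{2i}=1$, $\mu_k=2\alpha_{k-i}$ for $b+i\le k\le n+i$, and $\mu_k=0$ otherwise. From the second coordinates we read off two facts. If $Z_w(\xi)=1$, then the first $n$ digits of $x'^2$ in base $B$ are $\beta_1,\dots,\beta_n$. Conversely, if these are its first $n$ digits and the fractional part of $B^nx'^2$ lies in $[\frac1B,\frac12)$, then $Z_w(\xi)=1$.

Suppose first that $2b\le n$. By \eqref{E:square},
\[ B^{2b}x'^2=\sum_{k\le2b}\mu_kB^{2b-k}+1+e',\qquad 0\le e'\le\tfrac{2m}{B-1}+2s+s^2+\tfrac1B<1 . \]
So $x'^2$ has the odd digit $1$ in position $2i$ and the odd digit $\mu_{2b}+1$ in position $2b$. By (b), only one $\beta_k$ is odd. Thus $Z_w(\xi)=0$.

Suppose next that $2b>n$. Then $v^2<2B^{-n-1}$, and
\begin{equation}\label{E:digits}
B^nx'^2=\sum_{k\le n}\mu_kB^{n-k}+e'',\qquad\tfrac{\mu_{n+1}}B\le e''<\tfrac12 .
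\end{equation}
If $Z_w(\xi)=1$, it follows that $\beta_k=\mu_k$ for $k\le n$, and so $b'=b+i$. By (c), the symbols $s_k=\alpha_{b+1+k}$ then satisfy \eqref{E:helix}. By (a), $z\in\Halt$. This proves item 1.

If $z\in\Halt$, choose $i$ and $l\ge i$ so that $\hs$ occurs among the terms $s_0,\dots,s_l$ of \eqref{E:helix}. Take $b>l+1$ and $n=b+1+l$, so that $n<2b$. Define the $\alpha_k$ as in (a), with $\alpha_{b+1+k}=s_k$, and put $\beta_k=\mu_k$. Then $w\in\mathcal L$ and $\mu_{n+1}=2\alpha_{n+1-i}\ge2$. By \eqref{E:digits}, $Z_w\equiv1$.
\end{proof}

Let $H_2=l^2(\Z,L^2([0,1)^2))$. For each letter $\sigma$ define $S_\sigma$ on $H_2$ by
\[ (S_\sigma^*F)_j(\xi)=B^{-1}F_{j+\nu}(\varphi_\sigma(\xi)). \]
The $S_\sigma$ are isometries whose ranges are orthogonal and span $H_2$. Put $S_w=S_{w_1}\cdots S_{w_n}$, and regard $\chi$ as a multiplication operator. Then $S_w^*\chi=(\chi\circ\varphi_w)S_w^*$.

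\begin{lemma}\label{L:realize}
Let $T:H_2^k\to H_2^l$ be a matrix whose entries are rational linear combinations of operators $I$, $\chi$, $S_\sigma$, $S_\sigma^*$ and $S_\sigma S_{\sigma'}^*$. One can compute a family $\Psi$ as in theorem \ref{T:plane} such that
\[ \Theta_\Psi=U'(T\oplus I)U, \]
where $U$ and $U'$ are unitary operators depending only on $k$ and $l$.
\end{lemma}
\begin{proof}
Let $M$ be the least even positive integer with $3M^2\ge k$. The set $[-M,M)^2\setminus[-\frac M2,\frac M2)^2$ is a union of $3M^2$ squares $n_v+[0,1)^2$, and its dyadic dilates partition $\R^2\setminus\{0\}$. So
\[ Uf=F,\qquad F^v_j(\xi)=2^j\hat f(2^j(n_v+\xi)), \]
defines a unitary operator onto $H_2^{3M^2}$. Extend $T$ by the identity on the last $3M^2-k$ coordinates.

For any word $w$, the point $n=B^{|w|}(n_v+\varphi_w(0))$ lies in $\Z^2$, and
\[ (S_w^*F^v)_j(\xi)=2^j\hat f(2^j(n+\xi)). \]
Hence, for a real function $g$ on $[0,1)^2$, we have $(gS_w^*F^v)_j=[f,\psi]_j$ on $[0,1)^2$, where $\hat\psi$ is the translate of $g$ to $n+[0,1)^2$.

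Apply the unitary map $G\mapsto(S_\sigma^*G)_\sigma$ to each coordinate of $(T\oplus I)F$. Each resulting component is a rational combination of terms $gS_w^*F^v$, where $|w|\le2$ and $g$ is $1$ or some $\chi\circ\varphi_\sigma$. It therefore equals $([f,\psi]_j)_j$ for a function $\psi$ whose Fourier transform is a parabolic step function vanishing near $0$. Let $\Psi$ be the family of these functions. Passing to Fourier coefficients completes the definition of $U'$.
\end{proof}

\begin{proof}[\bf{PROOF of Theorem 3.}]
Given $z$, take the automaton of lemma \ref{L:lang}. Let its states be $1,\dots,N$, with initial state $1$. Let $A_\sigma$ be the matrix that sends each basis vector $e_s$ of $\mathbb C^N$ to the basis vector of the state reached from $s$ by $\sigma$. For $g,F\in H_2$ and $G\in H_2^N$ define
\begin{align*}
X(g,G)&=\rho\Big(\sum_{\sigma\in\Gamma}S_\sigma g,\ \ \sum_{\sigma\in\Gamma}A_\sigma S_\sigma^*G+(\chi g)e_1\Big),\\
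YF&=\big((S_{\sigma_-}+S_{\sigma_+})F,\ 0\big),\\
C(g,G)=\ &\sum_{s\text{ accepting}}(S_{\sigma_-}-S_{\sigma_+})^*G_s .
\end{align*}
Here $\rho=1/(4(B^2(N+1)+1))$, so that $\|X\|\le\frac14$. Note that $Y^*Y=2I$.

Solving $(I-X)(g,G)=YF$ by Neumann series, first for $g$ and then for $G$, gives
\[ C(I-X)^{-1}Y=\sum_{w\in\mathcal L}\sum_{w'}\rho^{|w|+|w'|+1}(S_{w\sigma_-}-S_{w\sigma_+})^*\chi\,(S_{w'\sigma_-}+S_{w'\sigma_+}), \]
where $w'$ runs over all finite words over $\Gamma$. None of the words $w\sigma_\pm$ is a prefix of another, so the corresponding isometries have orthogonal ranges. Therefore $C(I-X)^{-1}Y$ is multiplication by
\[ Z=\sum_{w\in\mathcal L}\rho^{2|w|+1}Z_w . \]
By lemma \ref{L:lang}, $Z=0$ if $z\notin\Halt$, and $Z$ is bounded below by a positive constant if $z\in\Halt$.

For item 1, consider
\[ T=\begin{pmatrix}I-X&-Y\\C&0\end{pmatrix}. \]
Invertible row and column operations reduce it to $(I-X)\oplus Z$. So $T$ is bounded below if and only if $z\in\Halt$. By lemma \ref{L:realize}, we can compute from $z$ a family that generates a frame if and only if $z\in\Halt$.

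For item 2, put $R_1=I-X$ and $R_2=I-X+\frac18YY^*$. Both are within $\frac12$ of the identity, and so are invertible. The operators
\[ T_i=\begin{pmatrix}R_i\\C\end{pmatrix}:H_2^{N+1}\to H_2^{N+2}\qquad(i=1,2) \]
are thus bounded below, and the range of $T_i$ is the graph of $CR_i^{-1}$. Now
\[ CR_1^{-1}-CR_2^{-1}=\tfrac18CR_1^{-1}YY^*R_2^{-1}=\tfrac18ZY^*R_2^{-1}. \]
Since $Y^*$ is onto, this vanishes if and only if $Z=0$. Lemma \ref{L:realize} therefore produces two frames, of the same size, whose analysis operators have the same range if and only if $z\notin\Halt$. One of the two graphs contains the other only if they are equal, so the statement on inclusion follows as well.
\end{proof}

We end with the main case that these methods leave open. Is the frame property decidable for the dyadic dilation on the line, when the generators are step functions or their Fourier transforms are trigonometric splines?

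\end{document}
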